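\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\E{\mathcal E}\def\M{\mathcal M}\def\cP{\mathcal P}\def\cQ{\mathcal Q}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}\def\g{\mathfrak g}
\def\e{\varepsilon}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Sharp bunching conditions for cocycles with one exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalinin and Sadovskaya proved a continuous amenable reduction theorem for H\"older linear cocycles with one Lyapunov exponent. They assumed that the distortion of the cocycle is dominated by each of the stable and unstable rates of the base. Over transitive Anosov diffeomorphisms and their accessible compact group extensions, we show that domination by the product of the two rates suffices. This condition is optimal, so bunching cannot be dropped. We also show that in the class of all accessible partially hyperbolic systems the exponent in the original condition cannot be improved.
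\end{abstract}
\maketitle

\section{Introduction}

An automorphism $F$ of a vector bundle which projects to a diffeomorphism $f$ is called a linear cocycle over $f$. The basic examples are $Df$ and its restrictions to invariant sub-bundles. By Zimmer's Amenable Reduction Theorem, a cocycle over an ergodic system preserves a measurable finite family of flags with conformal structures on their quotients. Applications to rigidity require these objects to be continuous.

Kalinin and Sadovskaya \cite{KS13} established this continuity for fiber bunched H\"older cocycles with one Lyapunov exponent, building on \cite{KS10,AV,ASV}. Their base is either a transitive Anosov diffeomorphism or an accessible, center bunched, volume-preserving partially hyperbolic one. Butler \cite{Bu1} later removed fiber bunching from the statement about conformal structures over hyperbolic systems, and pointed out how little was known about the need for this hypothesis in general. For invariant sub-bundles and for the reduction theorem, all versions known to us, including those in \cite{KS23}, rely on fiber bunching or on continuous holonomies. The examples in \cite{BV,Bu2} show that bunching is needed for a different property, the continuity of exponents.

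In this paper we determine how much bunching the reduction theorem needs. Consider a $\beta$-H\"older cocycle over an automorphism of $\T^2$ with eigenvalues $\lambda^{\pm1}$, $\lambda>1$. Fiber bunching means that $\|F\|\,\|F^{-1}\|<\lambda^{\beta}$. We prove the reduction theorem when $\|F\|\,\|F^{-1}\|<\lambda^{2\beta}$, and give a counterexample with $\|F\|\,\|F^{-1}\|\le\lambda^{2\beta}$. The positive result holds in every dimension, over all transitive Anosov diffeomorphisms and over their accessible compact group extensions. It does not extend to all accessible partially hyperbolic systems: a second example shows that for this class the exponent in \cite{KS13} is already the best possible.

Under our assumption holonomies need not exist on every leaf. As in Viana \cite{V} and Butler \cite{Bu1}, we use holonomies on typical leaves, together with Ledrappier's invariance principle \cite{L}. The main new point is that, at each scale $r$, there is an $r$-dense family of leaves on which holonomies over distance $r$ are close to the identity. Every point is then reached by a convergent zigzag along such leaves, in a way reminiscent of Journ\'e's lemma \cite{J}. In the center direction we combine Brin's quadrilaterals \cite{Br} with successive approximation in the spirit of the Solovay--Kitaev algorithm \cite{DN}.

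Section \ref{statements} contains the statements, and Section \ref{proofs} the proofs and the examples.

\section{Definitions and notations}

\subsection{Anosov diffeomorphisms and their extensions}\label{base}
Let $T$ be a transitive $C^{1+\delta}$ Anosov diffeomorphism of a compact connected manifold $X$, with invariant bundles $E^s,E^u$ and foliations $W^s,W^u$. We write $W^s_r(x)$ and $W^u_r(x)$ for balls in the leaves. We fix a small $\rho>0$, and for nearby $x,y$ we set $[x,y]=W^s_\rho(x)\cap W^u_\rho(y)$. A measure has \emph{local product structure} if it is equivalent to a product measure in the small boxes defined by this bracket. Invariant volumes and equilibrium states of H\"older potentials are examples.

Let $G$ be a compact connected Lie group with a bi-invariant metric, and let $\pi:\M\to X$ be a smooth principal $G$-bundle with fibers $\M_x$. A \emph{$G$-extension} of $T$ is a $C^{1+\delta}$ diffeomorphism $f$ of $\M$ which covers $T$ and commutes with $G$. We allow trivial $G$, in which case $f=T$. Otherwise $f$ is partially hyperbolic, its center is tangent to the fibers, and its strong leaves project diffeomorphically onto the leaves of $T$.

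An \emph{$su$-path} consists of finitely many legs, each lying in a stable or an unstable leaf. The map $f$ is \emph{accessible} if $su$-paths join all pairs of points of $\M$. Lifting an $su$-path in $X$ gives an equivariant map between the fibers over its ends, which we call its \emph{monodromy}. It depends continuously on the path. Equivariant maps between fibers are isometries. The monodromy of a closed path defines a conjugacy class in $G$.

\subsection{Cocycles and bunching}
Let $\E$ be a $\beta$-H\"older vector bundle over $\M$, $0<\beta\le1$. As in \cite[Section 2.2]{KS13}, we embed $\E$ in a trivial bundle. This gives norms on the fibers and a meaning to $\|J-\Id\|$ for a linear map $J:\E_z\to\E_{z'}$. For a $\beta$-H\"older cocycle $F$ with iterates $F^n_z$ we put
$$K(z,n)=\|F^n_z\|\cdot\|(F^n_z)^{-1}\|.$$
We say that $F$ has \emph{one exponent} for an ergodic measure if its extremal Lyapunov exponents $\lambda_+$ and $\lambda_-$ for this measure coincide.

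Let $\nu,\hat\nu<1$ be continuous functions bounding the norms of $Df$ on the strong stable bundle and of $(Df)^{-1}$ on the strong unstable bundle. The \emph{fiber bunching} condition of \cite{KS13} is
\begin{equation}\label{FB}
K(z,1)\,\nu(z)^\beta<1\quad\text{and}\quad K(z,1)\,\hat\nu(z)^\beta<1\quad\text{for all }z.
\end{equation}
We call $F$ \emph{weakly bunched} if there is $N\ge1$ such that
\begin{equation}\label{WB}
K(z,N)\cdot\|DT^N|_{E^s(\pi z)}\|^\beta\cdot\|(DT^N|_{E^u(\pi z)})^{-1}\|^\beta<1\quad\text{for all }z.
\end{equation}
Either inequality in \eqref{FB} alone implies \eqref{WB}. By \cite[Proposition 4.9]{KS13}, weak bunching is equivalent to
$$\lambda_+(F,\eta)-\lambda_-(F,\eta)<\beta\,(\chi^s(\eta)+\chi^u(\eta))\quad\text{for every ergodic }\eta.$$
Here $\chi^s(\eta)$ and $\chi^u(\eta)$ are the smallest absolute values of the negative and of the positive exponents of $T$ for $\pi_*\eta$.

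\subsection{Conformal flags}
A conformal structure is an inner product up to scale. A \emph{conformal flag} in a vector space $V$ is a flag $0=V^0\subset\dots\subset V^k=V$ together with a conformal structure on each $V^i/V^{i-1}$. A \emph{finite cover} of $F$ is its pullback to a finite cover of $\M$, regarded as a cocycle over a lift of $f$.

\section{Statements of results}\label{statements}

\noindent{\bf Standing assumptions.} {\em Except in the two examples, $T$ is a transitive $C^{1+\delta}$ Anosov diffeomorphism and $f$ is an accessible $G$-extension of $T$, possibly $T$ itself. The measure $\mu$ is $f$-invariant, $G$-invariant and ergodic, and $\mu_0=\pi_*\mu$ has full support and local product structure. The cocycle $F:\E\to\E$ is $\beta$-H\"older, weakly bunched, and has one exponent for $\mu$.}
\medskip

We begin with a statement about arbitrary tensors. The bunching it requires does not depend on their rank.

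\begin{theorem}\label{tensor}
Every $\mu$-measurable $F^{\otimes m}$-invariant line sub-bundle of $\E^{\otimes m}$ agrees almost everywhere with a H\"older continuous invariant one, $\ell$. Moreover, there are $C,\alpha>0$ such that for all sufficiently close $z,z'\in\M$ there is an isomorphism $J:\E_z\to\E_{z'}$ with
\begin{equation}\label{star}
\|J-\Id\|\le C\dist(z,z')^\alpha\quad\text{and}\quad J^{\otimes m}\ell(z)=\ell(z').
\end{equation}
\end{theorem}

Property \eqref{star} prevents the structure encoded by $\ell$ from degenerating on a null set. This gives the next two results.

\begin{corollary}\label{sub}
Every $\mu$-measurable $F$-invariant sub-bundle or conformal structure agrees almost everywhere with a H\"older continuous one.
\end{corollary}

\begin{theorem}[H\"older Amenable Reduction]\label{reduction}
Some power of a finite cover of $F$ preserves a H\"older continuous field of conformal flags. That is, it preserves a flag of H\"older sub-bundles and a H\"older conformal structure on each of the successive quotients.
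\end{theorem}

For these bases, the results replace \eqref{FB} by \eqref{WB} in \cite[Theorems 3.1, 3.3, 3.4]{KS13} and in their Anosov versions \cite[Corollary 3.8]{KS13}. We do not claim that the H\"older exponent is $\beta$. For conformal structures with $G$ trivial and $\mu$ an equilibrium state, \cite{Bu1} needs no bunching at all.

The following example shows that the strict inequality in \eqref{WB} cannot be relaxed even to a non-strict one.

\begin{theorem}\label{ex1}
Let $0<\beta\le1$, and let $T=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on $\T^2$, with larger eigenvalue $\lambda$. There is a $\beta$-H\"older $SL(2,\R)$-valued cocycle $F$ over $T$ with $K(z,1)\le\lambda^{2\beta}$ for all $z$, such that
\begin{itemize}
\item[(a)] both exponents of $F$ for the volume are zero;
\item[(b)] $F$ preserves a measurable line field with no continuous version;
\item[(c)] no power of a finite cover of $F$ preserves a continuous line field or a continuous conformal structure.
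\end{itemize}
\end{theorem}

Next we show that the restriction on the center in the standing assumptions cannot simply be removed. Partial hyperbolicity and center bunching are understood as in \cite{BW,KS13}.

\begin{theorem}\label{ex2}
Let $0<\beta\le1$ and $\e>0$. There are a $C^\infty$ volume-preserving, accessible, center bunched partially hyperbolic diffeomorphism $f$ of $\T^4$ and a $\beta$-H\"older $SL(2,\R)$-valued cocycle $F$ over $f$ which satisfies (a), (b), (c) and
$$K(z,1)\,\nu(z)^{\beta+\e}<1,\qquad K(z,1)\,\hat\nu(z)^{\beta+\e}<1\qquad\text{for all }z.$$
\end{theorem}

We leave open which other partially hyperbolic systems admit the weaker condition. Accessible time-one maps of Anosov flows are a natural case to consider.

\section{Proofs}\label{proofs}

The letter $C$ denotes constants which may change from line to line.

\subsection{Preliminary reductions}\label{prelim}
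It suffices to prove Theorem \ref{tensor} for trivial bundles. Indeed, let $\E\subset\M\times\R^p$ have rank $d$, and put $\E'=\E^\perp\oplus\R^p$. The orthogonal polar factor of $F_z^{-1}$ gives a $\beta$-H\"older family of isometries
$$O_z:\ \E'_z=\E_z^\perp\oplus\E_{fz}\oplus\E_{fz}^\perp\longrightarrow\E_z^\perp\oplus\E_z\oplus\E_{fz}^\perp\cong\E'_{fz}.$$
The cocycle $F\oplus|\det F|^{1/d}O$ acts on the trivial bundle $\E\oplus\E'$ and has the same distortion $K(z,n)$ as $F$. Apply the theorem to this cocycle and the line field $\ell\otimes\bigwedge^d\E$. By continuity, the resulting field has the same product form at every point. The maps $J$ preserve both factors, so they take $\E_z$ to $\E_{z'}$ and $\ell(z)$ to $\ell(z')$.

Until the end of Section \ref{pftensor}, $F$ is thus a function $\M\to GL(d,\R)$, and $\ell$ is a measurable invariant field of lines in $(\R^d)^{\otimes m}$. We write $J\ell$ for $J^{\otimes m}\ell$, and set $\bar K(x,n)=\max_{z\in\M_x}K(z,n)$.

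Let $a_n$ be a submultiplicative sequence of positive continuous functions over $f$. Cutting an orbit into blocks of length $N$ and averaging over the $N$ starting positions gives
\begin{equation}\label{avg}
a_n(z)\le C_N\prod_{j=0}^{n-1}a_N(f^jz)^{1/N}.
\end{equation}
Replace $N$ in \eqref{WB} by a large multiple. Choose smooth functions $\nu,\hat\nu:X\to(0,1)$ such that $\nu^N$ and $\hat\nu^N$ slightly exceed the two norms of derivatives in \eqref{WB}. These functions replace those of \eqref{FB} until the examples. Let $\nu_n(x)=\nu(x)\cdots\nu(T^{n-1}x)$, and define $\hat\nu_n$ likewise. By \eqref{avg}, there is $\theta_0<1$ such that
\begin{equation}\label{rates}
\begin{gathered}
\|DT^n|_{E^s(x)}\|\le C\nu_n(x),\qquad\|(DT^n|_{E^u(x)})^{-1}\|\le C\hat\nu_n(x),\\
\bar K(x,n)\,\nu_n(x)^\beta\,\hat\nu_n(x)^\beta\le C\theta_0^n.
\end{gathered}
\end{equation}
The products $\nu_n,\hat\nu_n$ have bounded distortion on local stable leaves and on $T^{-n}$-images of local unstable leaves. Fix $\theta<1$ larger than $\theta_0$, $\max\nu^\beta$ and $\max\hat\nu^\beta$, and define
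$$\sigma^s(x)=\sup_{n\ge0}\theta^{-n}\bar K(x,n)\nu_n(x)^\beta,\qquad
\sigma^u(x)=\sup_{n\ge0}\theta^{-n}\bar K(T^{-n}x,n)\hat\nu_n(T^{-n}x)^\beta.$$
The sets $X^s=\{\sigma^s<\infty\}$ and $X^u=\{\sigma^u<\infty\}$ are $T$-invariant.

\begin{lemma}\label{full}
$\mu_0(X^s)=\mu_0(X^u)=1$.
\end{lemma}

\begin{proof}
Let $\e>0$. Since $F$ has one exponent, the function $\psi=k^{-1}\log K(\cdot,k)$ has integral less than $\e$ for some $k$. Its Birkhoff averages are equicontinuous along the fibers, on which $f$ is isometric. They converge to $\int\psi\,d\mu$ at almost every point of almost every fiber, and hence uniformly on almost every fiber. Now \eqref{avg} gives $\limsup n^{-1}\log\bar K(x,n)\le\e$ for almost every $x$. For small $\e$ this implies $\sigma^s(x)<\infty$. The argument for $X^u$ is the same.
\end{proof}

\subsection{Stable holonomies}
A \emph{transport} from $x$ to $x'$ is a pair $\Phi=(h,H)$, where $h:\M_x\to\M_{x'}$ is equivariant and $H:\M_x\to GL(d,\R)$ is continuous. Transports are composed as the bundle maps $(z,v)\mapsto(hz,H(z)v)$. We say that $\Phi$ \emph{carries $\ell$} if $H(z)\ell(z)=\ell(hz)$ for Haar almost every $z\in\M_x$. The \emph{size} of $\Phi$ is
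$$|\Phi|=\sup_z\dist(z,hz)+\|H-\Id\|_\gamma+\|H^{-1}-\Id\|_\gamma.$$
Here $\|\cdot\|_\gamma$ is the sum of the supremum norm $\|\cdot\|_0$ and the $\gamma$-H\"older seminorm on $\M_x$, with $\gamma>0$ chosen in the next proof. Since $h$ is an isometry, we have $|\Phi^{-1}|=|\Phi|$ and
\begin{equation}\label{comp}
1+|\Phi'\Phi|\le(1+|\Phi'|)(1+|\Phi|).
\end{equation}

\begin{proposition}\label{hol}
Let $x\in X^s$, let $x'\in W^s_\rho(x)$, and let $h$ be the monodromy of this leg. Then $H(z)=\lim_{n\to\infty}(F^n_{hz})^{-1}F^n_z$ exists. If $w=\sigma^s(x)\dist(x,x')^\beta\le w_0$, then the transport $\Phi^s_{xx'}=(h,H)$ satisfies
$$|\Phi^s_{xx'}|\le C(w_0)\sqrt w,\qquad\text{and}\qquad\sigma^s(x')\le C(w_0)\,\sigma^s(x).$$
\end{proposition}

\begin{proof}
Put $H_n(z)=(F^n_{hz})^{-1}F^n_z$. Then $H_{n+1}=H_n(\Id+R_n)$, where
$$R_n(z)=(F^n_z)^{-1}\big((F_{f^nhz})^{-1}F_{f^nz}-\Id\big)F^n_z.$$
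Since $\dist(f^nz,f^nhz)\le C\nu_n(x)\dist(x,x')$, we have $\|R_n\|_0\le Cw\theta^n$. Also $\|R_n\|_\beta\le C^{n+1}$, because $f$ and $h$ are isometric on the fibers. By interpolation, for a sufficiently small fixed $\gamma\le\beta/2$,
$$\|R_n\|_\gamma\le C\|R_n\|_0^{1-\gamma/\beta}\|R_n\|_\beta^{\gamma/\beta}\le C(w_0)\sqrt w\,\theta^{n/2}.$$
The same bounds hold for $(\Id+R_n)^{-1}-\Id$, which has the same form. Hence $H_n^{\pm1}$ converge and stay within $C(w_0)\sqrt w$ of $\Id$ in $\|\cdot\|_\gamma$. Also $\dist(z,hz)\le C\dist(x,x')\le Cw$. Finally, $F^n_{hz}=F^n_zH_n(z)^{-1}$ gives $\bar K(x',n)\le C(w_0)\bar K(x,n)$.
\end{proof}

It follows that $X^s$ is a union of stable leaves, and that $\sigma^s$ is bounded on compact subsets of each of them. The same limit defines holonomies $H^s_{zz'}$ along entire strong stable leaves over $X^s$. They satisfy $H^s_{z'z''}H^s_{zz'}=H^s_{zz''}$ and $H^s_{fz\,fz'}F_z=F_{z'}H^s_{zz'}$. Unstable transports $\Phi^u$ over $X^u$ are defined symmetrically.

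\subsection{Holonomy invariance}
We use the following result.
\medskip

\noindent\cite[Theorem 1]{L} {\it Let $S$ be an automorphism of a Lebesgue probability space. Let $\mathcal B$ be a sub-$\sigma$-algebra with $S^{-1}\mathcal B\subset\mathcal B$ whose iterates generate. Let $A$ be a $\mathcal B$-measurable matrix cocycle with $\log\|A^{\pm1}\|$ integrable, whose extremal exponents coincide almost everywhere. Then every invariant measure on the projective bundle which projects to the base measure has a $\mathcal B$-measurable disintegration.}
\medskip

The inducing argument below follows \cite{V}.

\begin{proposition}\label{inv}
There is a $T$-invariant set $Y\subset X^s\cap X^u$ of full measure such that $\Phi^s_{xx'}$, respectively $\Phi^u_{xx'}$, carries $\ell$ whenever $x,x'\in Y$ lie on the same stable, respectively unstable, leaf.
\end{proposition}

\begin{proof}
Take a Markov partition for $T$ of small diameter. Its boundary is null, since $\mu_0$ is ergodic and has full support, and we discard the orbits which meet it. In each rectangle choose an unstable plaque through its interior. Let $\omega(z)$ be the point of the local strong stable leaf of $z$ lying over the chosen plaque of the rectangle containing $\pi z$. Let $\mathcal B$ be the $\sigma$-algebra generated by $\omega$. By the Markov property, $\omega(fz)$ is a function of $\omega(z)$. Hence, with $U(z)=H^s_{z\,\omega(z)}$, the cocycle
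$$A(z)=U(fz)F_zU(z)^{-1}=H^s_{f\omega(z)\,\omega(fz)}F_{\omega(z)}$$
is $\mathcal B$-measurable.

The sets $Z_j=\{z:\sigma^s(\pi\omega(z))\le j\}$ belong to $\mathcal B$ and increase to a set of full measure. On $Z_j$ the matrices $U^{\pm1}$ are bounded. Let $S$ be the first return map to $Z_j$. The return time $\tau$ is $\mathcal B$-measurable, and so $S^{-1}\mathcal B\subset\mathcal B$ on $Z_j$. The iterates of $\mathcal B$ generate because stable plaques contract. The induced cocycle $U(Sz)F^{\tau(z)}_zU(z)^{-1}$ is $\mathcal B$-measurable and has one exponent. The logarithms of its norm and of the norm of its inverse are $O(\tau)$, hence integrable. Its $m$-th tensor power has the same properties. We apply the quoted theorem to the measure with atomic conditionals at $U(z)\ell(z)$, and conclude that $U\ell$ is $\mathcal B$-measurable on each $Z_j$.

Thus there is an $f$-invariant set of full measure on which $\ell$ is holonomy invariant within plaques. Two typical points of one stable leaf have forward iterates in a common plaque, so the invariance holds along entire leaves. We repeat the argument for $f^{-1}$. Then we let $Y$ consist of those $x\in X^s\cap X^u$ whose fiber meets both resulting sets in full Haar measure.
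\end{proof}

Next we choose countably many leaves whose intersections are all typical. Fix $\delta_0>0$ so small that the bracket is defined for points at distance at most $\delta_0$.

\begin{lemma}\label{ref}
There are finite $\delta_0$-dense sets $P,Q\subset Y$ and a set $Y'\subset Y$ of full measure such that the sets $\cP=\bigcup_{n\in\Z}T^nW^s(P)$ and $\cQ=\bigcup_{n\in\Z}T^nW^u(Q)$ satisfy
$$\cP\cap\cQ\subset Y,\qquad W^s(x)\cap\cQ\subset Y\ \text{ for all }x\in Y'.$$
\end{lemma}

\begin{proof}
Cover $X$ by finitely many open product boxes. In each of them $\mu_0$ is equivalent to a product of two fully supported measures. Suppose a null set is a union of stable plaques of one box. It meets each stable plaque of any other box in a relatively open set. By Fubini's theorem, the plaques of the second box which it meets also form a null set. Iterating, we see that its saturation by stable leaves is null. The same holds for unstable plaques.

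Let $Z=X\setminus Y$. By Fubini's theorem and the previous paragraph, for almost every $p$ the set $Z$ is null in every plaque of $W^s(p)$. For such $p$ the unstable plaques through $Z\cap W^s(p)$ form a null set, and so their saturation is null. Hence for almost every pair $(p,q)$ we have $W^s(p)\cap W^u(T^nq)\subset Y$ for all $n$. Choose $Q$ among the points $q\in Y$ for which this holds for almost every $p$. Let $Y'$ be the set of $p\in Y$ for which it holds for all $q\in Q$, and choose $P\subset Y'$.
\end{proof}

\subsection{Leaves with small holonomy at a given scale}
Choose $\beta'\in(0,\beta)$ such that $\theta_0/\theta\le(\min\nu)^{\beta-\beta'}$ and $\theta_0/\theta\le(\min\hat\nu)^{\beta-\beta'}$. Let $r_0$ be small, depending only on the geometry of $f$, and let $L$ be large. For $r\le r_0$, we call $y\in\cP\cap\cQ$ an \emph{$r$-node} if
$$\sigma^s\le Lr^{-\beta'}\ \text{ on }W^s_{\sqrt r}(y)\qquad\text{and}\qquad\sigma^u\le Lr^{-\beta'}\ \text{ on }W^u_{\sqrt r}(y).$$
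An $r$-node is also an $r'$-node for every $r'<r$. The next lemma is the only place where weak bunching is used.

\begin{lemma}\label{nodes}
If $L$ is sufficiently large, every ball of radius $r\le r_0$ contains an $r$-node. In particular, $\cP\cap\cQ$ is dense.
\end{lemma}

\begin{proof}
Fix $x\in X$ and a small constant $c>0$. Let $b$ be the least integer with $\hat\nu_b(x)\le cr$. Take $p\in P$ within $\delta_0$ of $T^bx$ and put $y_1=T^{-b}[p,T^bx]$. Then $y_1\in\cP\cap W^u_{Ccr}(x)$.

Let $y\in W^s_\rho(y_1)$. By bounded distortion, $\hat\nu_b(y)$ is comparable to $cr$. For $n\le b$, \eqref{rates} gives
$$\theta^{-n}\bar K(y,n)\nu_n(y)^\beta\le C(\theta_0/\theta)^n\hat\nu_n(y)^{-\beta}\le C\hat\nu_n(y)^{-\beta'}\le C(cr)^{-\beta'}.$$
For $n>b$, submultiplicativity bounds the left side by its value at $n=b$ multiplied by $\sigma^s(T^by)$. This last factor is bounded, since $T^by$ lies in a fixed compact part of $W^s(P)$. Hence $\sigma^s\le C(cr)^{-\beta'}$ on $W^s_\rho(y_1)$.

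Symmetrically, there is $y_2\in\cQ\cap W^s_{Ccr}(x)$ with $\sigma^u\le C(cr)^{-\beta'}$ on $W^u_\rho(y_2)$. If $c$ is small and then $L$ is large, $[y_1,y_2]$ is an $r$-node within $r$ of $x$.
\end{proof}

In a ball of radius $s$ the local leaves are $o(1)$-close to two families of parallel planes. Hence there is $C_0\ge1$ such that for points of such a ball
\begin{equation}\label{bracket}
\dist([x,y],[x',y'])\le C_0(\dist(x,x')+\dist(y,y'))+o(s),
\end{equation}
uniformly as $s\to0$. We put $D=14C_0$, $r_k=2^{-k}r_0$, and $\kappa=\min\{\gamma,(\beta-\beta')/2\}$. The value of $L$ is fixed in Step 1 of Section \ref{fibers}, and constants may depend on it.

For nearby $y\in X^s$ and $y'\in X^u$ let $\Phi_{yy'}=\Phi^u_{[y,y']\,y'}\,\Phi^s_{y\,[y,y']}$. Suppose that $y,y'$ are $r$-nodes with $\dist(y,y')\le Dr$. Then $[y,y']\in\cP\cap\cQ\subset Y$, and Propositions \ref{hol} and \ref{inv} show that
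\begin{equation}\label{step}
\Phi_{yy'}\text{ carries }\ell\qquad\text{and}\qquad|\Phi_{yy'}|\le Cr^\kappa.
\end{equation}

Fix an $r_0$-node $x_*$. Any $r_k$-node $y$ can be joined to $x_*$ by passing successively to a nearby $r_{k-1}$-node, an $r_{k-2}$-node, and so on, and then through a bounded number of $r_0$-nodes. By \eqref{comp} and \eqref{step},
\begin{equation}\label{bounded}
\text{there is a transport from $x_*$ to $y$ which carries $\ell$ and has size at most $C$,}
\end{equation}
where $C$ does not depend on $k$ or $y$.

\subsection{Regularity along the fibers}\label{fibers}
This subsection is not needed if $G$ is trivial.

\begin{proposition}\label{center}
The restriction of $\ell$ to $\M_{x_*}$ agrees Haar almost everywhere with a continuous field which satisfies \eqref{star} on this fiber.
\end{proposition}

\begin{proof}
We identify $\M_{x_*}$ with $G$, so that its equivariant maps are left translations. We will realize every small translation by a transport which carries $\ell$ and is close to the identity.

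The \emph{rectangle} with opposite corners $y,y'$ is the closed $su$-path through $y,[y,y'],y',[y',y]$. It is an \emph{$r$-rectangle} if $y,y'$ are $r$-nodes and $\dist(y,y')\le Dr$. Let $\mathcal C_k$ be the subset of the Lie algebra $\g$ consisting of the logarithms of all conjugates of the monodromies of $r_k$-rectangles and of their inverses. Its convex hull is symmetric and $\Ad$-invariant. Let $\|\cdot\|_{(k)}$ be the Minkowski functional of this hull. For the Euclidean norm on $\g$ we have $|\xi|\le Cr_k\|\xi\|_{(k)}$.

Let $\mathcal A$ be the linear span of $\Ad(G)$ in the space of operators on $\g$. It is an algebra containing $\operatorname{ad}(\g)$. Each $\Ad(g)$ preserves $\|\cdot\|_{(k)}$. Expanding in a basis of $\mathcal A$ taken from $\Ad(G)$, we get
\begin{equation}\label{op}
\|A\xi\|_{(k)}\le C|A|\,\|\xi\|_{(k)}\quad\text{for }A\in\mathcal A,
\end{equation}
with $C$ independent of $k$. The Baker--Campbell--Hausdorff formula then gives, for fixed $j$ and small $\xi_1,\dots,\xi_j$,
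\begin{equation}\label{BCH}
\Big\|\log(e^{\xi_1}\cdots e^{\xi_j})-\sum_i\xi_i\Big\|_{(k)}\le C_j\max_i|\xi_i|\,\max_i\|\xi_i\|_{(k)}.
\end{equation}

\smallskip\noindent{\bf Step 1.} \emph{If $L$ is large enough, $\mathcal C_0$ spans $\g$.}
Consider all rectangles with $\dist(y,y')<r_0$, with no condition on the corners. The logarithms of the conjugates of their monodromies span an ideal. Let $G'$ be the corresponding connected normal Lie subgroup. Within a small product box, the monodromy of an $su$-path modulo $G'$ depends only on its endpoints. Indeed, interchanging a stable and an unstable leg changes the path by a rectangle. Hence the monodromy of a closed $su$-path modulo $G'$ depends only on its homotopy class.

By accessibility, every element of $G$ is such a monodromy. So $G$ is a countable union of cosets of $G'$, which forces the ideal to be $\g$. Finitely many rectangles suffice to span it. By continuity we may take their corners in $\cP\cap\cQ$. They are then $r_0$-rectangles if $L$ is large. We fix such an $L$.

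\smallskip\noindent{\bf Step 2.} \emph{There is $C_1>1$ such that $\|\cdot\|_{(k+1)}\le C_1\|\cdot\|_{(k)}$ for all $k$.}
Take an $r$-rectangle with corners $y,y'$, where $r=r_k$. By Lemma \ref{nodes} there are $r$-nodes $y=y_0,y_1,\dots,y_j=y'$ with $j\le D+1$ and $\dist(y_i,y_{i+1})\le3r$. The point $y_{ii'}=[y_i,y_{i'}]$ is $O(r)$-close to $y_i$ along $W^s$ and to $y_{i'}$ along $W^u$. Since $O(r)+\sqrt{r/2}\le\sqrt r$ for small $r$, it is an $r/2$-node. By \eqref{bracket},
$$\dist(y_{ii'},y_{i+1,i'+1})\le7C_0r=Dr/2.$$
So this grid cuts the rectangle into $j^2$ rectangles, each of which is an $r/2$-rectangle. Its monodromy is a product of conjugates of theirs, and the claim follows from \eqref{BCH}. In particular, every $\|\cdot\|_{(k)}$ is a norm.

\smallskip\noindent{\bf Step 3.} Fix $\e>0$. Call $\xi\in\mathcal C_k$ \emph{realized} if there is a transport $(e^\xi,H)$ from $x_*$ to itself which carries $\ell$ and has $\|H-\Id\|_0\le C_\e r_k^\kappa$. We claim that, for a suitable $C_\e$, \emph{every $\xi\in\mathcal C_k$ is within $C\e$ of a realized element in $\|\cdot\|_{(k)}$}, with $C$ independent of $\e$ and $k$.

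By \eqref{step}, the transport around an $r_k$-rectangle, in either direction, carries $\ell$ and has size at most $Cr_k^\kappa$. Conjugating it by a transport of bounded size leaves the matrix part within $C(r_k^\kappa+r_k^\gamma)$ of $\Id$ in $\|\cdot\|_0$. Here we use that the conjugating matrices are $\gamma$-H\"older and that points move by at most $Cr_k$. Thus \eqref{bounded} gives a realized $\xi'$ with $\xi=\Ad(g)\xi'$ for some $g\in G$.

By accessibility and the density of $\cP\cap\cQ$, there are finitely many closed $su$-paths at $x_*$, with corners in $\cP\cap\cQ$, whose monodromies are $\e$-dense in $G$. Their transports carry $\ell$. Conjugating by one of them realizes $\Ad(g')\xi'$ with $\dist(g,g')\le\e$. Now apply \eqref{op}.

\smallskip\noindent{\bf Step 4.} Let $n=\dim G$, and suppose that $\|\xi\|_{(k)}<n+2$. By Step 2 and Carath\'eodory's theorem,
$$\xi=\sum_{i=0}^nc_i\xi_i,\qquad\xi_i\in\mathcal C_{k+1},\quad c_i\ge0,\quad\sum c_i\le(n+2)C_1.$$
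Approximate each $\xi_i$ by a realized $\xi_i'$, and put $g_k=\prod_i\exp(\xi_i')^{\lfloor c_i\rfloor}$. This product has boundedly many factors. By \eqref{BCH},
$$\|\log(e^\xi g_k^{-1})\|_{(k+1)}\le(n+1)+C\e+Cr_k<n+2,$$
provided that $\e$ is fixed small and $k$ is at least some $k_0$. We can therefore iterate, and we obtain $e^\xi=\lim_{j\to\infty}g_j\cdots g_{k+1}g_k$.

Each $g_j$ comes from a transport which carries $\ell$ and whose matrix part is within $Cr_j^\kappa$ of $\Id$. The matrix parts of the compositions converge uniformly to a continuous $H$ with $\|H-\Id\|_0\le Cr_k^\kappa$. Since translation is continuous in measure, $(e^\xi,H)$ carries $\ell$.

By Steps 1 and 2, the condition $\|\xi\|_{(k)}<n+2$ holds whenever $|\xi|\le cC_1^{-k}$, for a fixed $c>0$. Hence there is $\alpha>0$ such that for every $g$ near $e$ there is a continuous $H_g$ with
$$\|H_g-\Id\|_0\le C\dist(g,e)^\alpha,\qquad\ell(gz)=H_g(z)\ell(z)\ \text{ for almost every }z.$$
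By Fubini's theorem, $\ell$ satisfies a H\"older estimate for almost every pair of nearby points of the fiber. So it has a H\"older version. For this version the last identity holds at every $z$, which is \eqref{star}.
\end{proof}

\subsection{Proof of Theorem \ref{tensor}}\label{pftensor}
By Proposition \ref{center} and \eqref{bounded}, $\ell$ has a continuous version $\ell_y$ on the fiber over each $r_k$-node $y$. After decreasing $\alpha$, these versions satisfy \eqref{star} with uniform constants. The transports in \eqref{step} take $\ell_y$ to $\ell_{y'}$ at every point.

For each $x\in X$ choose $r_k$-nodes $x_k$ within $r_k$ of $x$. By \eqref{comp} and \eqref{step}, the compositions $\Phi_{x_jx_{j+1}}\cdots\Phi_{x_kx_{k+1}}$ converge as $j\to\infty$. The limit is a transport $\Theta_k$ from $x_k$ to $x$ with $|\Theta_k|\le Cr_k^\kappa$. We define $\bar\ell$ on $\M_x$ as the image of $\ell_{x_k}$ under $\Theta_k$. This does not depend on $k$, and $\bar\ell$ satisfies \eqref{star} on each fiber, uniformly in $x$.

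Let $z\in\M_x$ and $z'\in\M_{x'}$ be distinct nearby points. Take the largest $k$ such that both $\dist(z,z')$ and $\dist(x,x')$ are at most $r_k$. The transport $\Theta_k'\Phi_{x_kx_k'}\Theta_k^{-1}$ from $x$ to $x'$ has size at most $Cr_k^\kappa$ and preserves $\bar\ell$ at every point. It takes $z$ to a point of $\M_{x'}$ within $Cr_k^\kappa$ of $z'$. Together with \eqref{star} on $\M_{x'}$, this proves \eqref{star} on all of $\M$, with a smaller $\alpha$. In particular, $\bar\ell$ is H\"older.

It remains to identify $\bar\ell$ with $\ell$. Let $x\in Y'$. By Lemma \ref{ref} we have $[x,x_k]\in Y$, so $\Phi_{xx_k}$ carries $\ell$. Its size tends to zero by Proposition \ref{hol}, because $\sigma^s(x)$ is a fixed finite number and $\sigma^u(x_k)\le Lr_k^{-\beta'}$. Thus the transports $\Theta_k\Phi_{xx_k}$ take $\ell$ to $\bar\ell$ almost everywhere on $\M_x$, and their sizes tend to zero. Since $\bar\ell$ is continuous, $\ell=\bar\ell$ almost everywhere on $\M_x$. Finally, $\bar\ell$ is invariant everywhere because $\mu$ has full support. \qed

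\subsection{Proofs of Corollary \ref{sub} and Theorem \ref{reduction}}
For an invariant sub-bundle $V$ of rank $j$ we apply Theorem \ref{tensor} to $\bigwedge^jV$. For a conformal structure we apply it to the line spanned by the dual quadratic form in $\E^{\otimes2}$. By \eqref{star}, the continuous version has the same type at every point. This proves the corollary.

For the theorem we use the results of Zimmer and Moore in the form given in \cite[Section 4.5]{KS13}. A measurable $GL(d,\R)$-valued cocycle over an ergodic transformation is measurably conjugate to one with values in an amenable subgroup \cite[Theorem 3.5.9]{BP}. Such a subgroup has a finite index subgroup which fixes a conformal flag \cite[Theorem 3.4]{M}. Hence $F$ preserves a measurable field $\mathcal S(z)$ of sets of $l$ conformal flags of a fixed type, for some $l\ge1$.

We encode $\mathcal S$ by a line field. Given a conformal flag, let $\omega_i$ span the top exterior power of $V^i$. Let $v_{ij}\in V^i$ project to an orthonormal basis of $V^i/V^{i-1}$ for an inner product in the given class. The line spanned by
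$$\bigotimes_{i=1}^k\Big(\omega_i\otimes\sum_j(\omega_{i-1}\wedge v_{ij})^{\otimes2}\Big)$$
does not depend on these choices, is equivariant, and determines the conformal flag. Let $\ell(z)$ be the symmetric product of the $l$ lines coming from $\mathcal S(z)$. By unique factorization in the symmetric algebra, $\ell(z)$ determines $\mathcal S(z)$.

We apply Theorem \ref{tensor} to $\ell$. Every point has typical points nearby, so \eqref{star} shows that the continuous version encodes a set $\mathcal S(z)$ of $l$ distinct conformal flags at every $z$. Moreover, $\mathcal S(z')=J\mathcal S(z)$ for nearby points. Thus $\mathcal S$ is an $l$-sheeted covering of $\M$ with H\"older local branches, and $F$ acts on it as a lift of $f$. Hence the kernel of the action of $\pi_1(\M)$ on the sheets is preserved by $f_*$, and $f$ lifts to the corresponding connected finite cover. Over this cover $\mathcal S$ splits into $l$ H\"older sections. The lifted cocycle permutes them, and its $l!$-th power fixes each one. \qed

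\subsection{Cocycles with a singular line field}
Both examples come from the following construction. In it, stable and unstable manifolds are the full Anosov ones.

\begin{lemma}\label{sing}
Let $f$ be a smooth Anosov diffeomorphism of a torus $\M$ preserving the Haar measure $\mu$. Let $\Lambda$ be a compact invariant null set containing a fixed point $p$, and suppose that both $W^s_{loc}(p)\setminus\Lambda$ and $W^u_{loc}(p)\setminus\Lambda$ accumulate at $p$. Let $s_1,s_2\ge0$ be $\beta$-H\"older functions near $\Lambda$, with common zero set $\Lambda$, such that
$$s_1\circ f=b_1s_1\quad\text{and}\quad s_2\circ f=b_2^{-1}s_2\quad\text{near }\Lambda,\qquad b_1,b_2>1.$$
Then there is a $\beta$-H\"older $F:\M\to SL(2,\R)$ with $K(z,1)\le b_1b_2$ for all $z$ which satisfies (a), (b), (c) of Theorem \ref{ex1}.
\end{lemma}

\begin{proof}
Let $b=\sqrt{b_1b_2}$ and $\Delta=\diag(b,b^{-1})$. Using a cutoff, choose a locally $\beta$-H\"older function $\varphi:\M\setminus\Lambda\to\R$ which near $\Lambda$ is the polar angle of $(s_1,s_2)$. Let $R(z)$ be the rotation by $\varphi(z)$, and let $V(z)$ be the line spanned by $R(z)e_1$. Near $\Lambda$, the matrix $\Delta$ takes $(s_1,s_2)(z)$ to a positive multiple of $(s_1,s_2)(fz)$. So $A(z)=R(fz)^{-1}\Delta R(z)$ is upper triangular with positive diagonal.

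Upper triangular matrices in $SL(2,\R)$ with positive diagonal are identified with the hyperbolic plane by $A\mapsto A\cdot i$, and $\dist(i,A\cdot i)=2\log\|A\|$. Let $A_t$, $0\le t\le1$, be the geodesic from $\Id$ to $A$. It is smooth in $(A,t)$, and $\|A_t\|\le\|A\|$.

Take a smooth nonzero $\psi:\M\to[0,1]$ vanishing near $\Lambda$. Take a neighborhood $U$ of $\Lambda$ on which $\psi=0$ and $A$ is as above, with $\mu(U)\le\int\psi\,d\mu$. Let $\chi:\M\to[0,1]$ be smooth, supported in $U$, and equal to $1$ near $\Lambda$. For $z\notin\Lambda$ define
$$F_z=R(fz)\,A(z)_{\chi(z)}\,\diag(e^{c\psi(z)},e^{-c\psi(z)})\,R(z)^{-1},$$
where $A(z)_{\chi(z)}=\Id$ outside $U$, and set $F=\Delta$ on $\Lambda$. Then $F=\Delta$ near $\Lambda$, so $F$ is $\beta$-H\"older. It preserves $V$. The contribution of $U$ to the exponent along $V$ is at most $\mu(U)\log b$ in absolute value. So this exponent vanishes for some $c$ with $|c|\le\log b$. This gives (a), and also $\|F_z\|\le b$, that is, $K(z,1)\le b_1b_2$.

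The equations for $s_1,s_2$ show that $s_1=0$ on $W^s_{loc}(p)$ and $s_2=0$ on $W^u_{loc}(p)$. Therefore
\begin{equation}\label{axes}
V=\R e_2\ \text{ on }W^s_{loc}(p)\setminus\Lambda,\qquad V=\R e_1\ \text{ on }W^u_{loc}(p)\setminus\Lambda.
\end{equation}
As $V$ is continuous off $\Lambda$, this proves (b).

For (c), pass to a connected finite cover and to a power which fixes a lift of $p$. We keep the same notation. The base is still an Anosov diffeomorphism of a torus, so $W^s(p)$ and $W^u(p)$ are dense. A power of $\Delta$ preserves no conformal structure. Suppose that $V'$ is a continuous invariant line field. Then $V'(p)$ is one of the axes, say $\R e_2$; the other case is symmetric. Iterates of $\Delta$ move every other line towards $\R e_1$, so continuity forces $V'=\R e_2$ on $W^s_{loc}(p)$. By \eqref{axes} and invariance, $V'=V$ on $W^s(p)\setminus\Lambda$. By density, $V'=V$ everywhere off $\Lambda$. The second part of \eqref{axes} now gives $V'(p)=\R e_1$, a contradiction.
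\end{proof}

\subsection{Proof of Theorem \ref{ex1}}
Let $x_u,x_s$ be linear coordinates near $0$ along the eigenlines of $T$. Apply Lemma \ref{sing} with $\Lambda=\{0\}$, $s_1=|x_u|^\beta$, $s_2=|x_s|^\beta$, and $b_1=b_2=\lambda^\beta$. \qed

\subsection{Proof of Theorem \ref{ex2}}
The base is a modification of the skew products in \cite{dlL}. Let $B=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $a>1$ and $a^{-1}$. Let $e_1,e_2$ be corresponding unit eigenvectors, and let $y_1,y_2$ be the coordinates along them. Take $m>\max\{2,2/\e\}$, and put $T=B^m$ and $\lambda=a^m$.

Split a nonzero vector $v\in\Z^2$ as $v=v_u+v_s$ along $e_1,e_2$, and let $q=v_u\bmod\Z^2$. The points $q,2q,\dots,5q$ are homoclinic to $0$. They lie on distinct $T$-orbits, since $\lambda^n$ is irrational for $n\ne0$. For $j=1,2$ take a smooth bump function $\chi_j$ with $\chi_j(jq)=1$. We choose their supports disjoint, and containing neither $0$ nor any other point of these five orbits.

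Let $\Psi^t$ be the flow of a smooth divergence-free field on $\T^2$ which vanishes near $0$ and equals $e_2$ near some point $y_*$. For small $t>0$ define
$$f(x,y)=(Tx,\,B\psi_x(y)),\qquad\psi_x(y)=\Psi^{t\chi_2(x)}(y)+t\chi_1(x)e_1.$$
This map preserves volume and is $C^1$ close to $T\times B$. So it is Anosov. It is also partially hyperbolic, with center tangent to the $y$-tori and with $\nu,\hat\nu$ close to $\lambda^{-1}$. It is center bunched because $m>2$.

\smallskip\noindent{\bf Accessibility.}
For $j=1,2$ consider the closed $su$-path in the base which lifts to the rectangle with vertices $0$, $jv_u$, $jv_u-3v_s$, $-3v_s$. Its corners in $\T^2$ are $0$, $jq$, $(j+3)q$, $3q$. Along their orbits $\psi_x=\Id$, except at $x=jq$. Hence lifting this path along the strong foliations induces the map $\psi_{jq}$ on the fiber over $0$. Scaling the rectangle by $\tau\in[0,1]$ gives a continuous family $h^j_\tau$ of maps of this fiber from $\Id$ to $\psi_{jq}$. They move each point within its accessibility class, and so do the maps $B^nh^j_\tau B^{-n}$, $n\in\Z$. For small $t$ all $h^j_\tau$ are uniformly close to $\Id$, and we lift them to $\R^2$ accordingly.

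The path $\Gamma(\tau)=h^2_\tau(y_*)$ joins $y_*$ to $y_*+te_2$. Regard $e_1$ as horizontal, and let $y$ lie to the left of $\Gamma$ in the open horizontal strip between its endpoints. The path $\tau\mapsto B^nh^1_\tau B^{-n}(y)$ joins $y$ to $y+a^nte_1$, and its height varies by $O(a^{-n})$. For large $n$ it stays in the strip and ends to the right of $\Gamma$, so it meets $\Gamma$. Thus the class of $(0,y_*)$ contains an open subset of the fiber.

Every class meets the fiber over $0$. The intersection is invariant under the translations by $a^nte_1$, $n\in\Z$, which generate a dense subgroup of $\T^2$. So every class meets the open set above, and $f$ is accessible.

\smallskip\noindent{\bf The cocycle.}
In a neighborhood of $\{y=0\}$ independent of small $t$, we have
$$f(x,y_1,y_2)=(g(x,y_1),\,a^{-1}y_2),\qquad g(x,y_1)=(Tx,\,a(y_1+t\chi_1(x))).$$
We regard $g$ as a map of $\T^2\times\R$. Put
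$$\zeta(x)=-t\sum_{k\ge0}a^{-k}\chi_1(T^kx),\qquad u(x,y_1)=y_1-\zeta(x).$$
Then $u\circ g=au$. For small $t$ we have $|\zeta|\le1/4$, and $\Lambda=\{u=0,\ y_2=0\}$ is a compact $f$-invariant null set inside the neighborhood above. It contains the fixed point $p=(0,0)$. The $y_1$- and $y_2$-axes of the fiber over $0$ lie in $W^u(p)$ and $W^s(p)$ respectively, and near $p$ they meet $\Lambda$ only at $p$.

Let $\phi(x,y_1)\ge0$ be smooth, supported in $1/2\le|y_1|\le a+1$, and positive for $3/4\le|y_1|\le a+1/4$. Set
$$b_1=a\lambda^\beta,\qquad s_1=\sum_{k\in\Z}b_1^{-k}\,\phi\circ g^k,\qquad b_2=a,\qquad s_2=|y_2|.$$
On a bounded set, the terms with $k$ very negative vanish. For $k\ge0$ the map $g^k$ has Lipschitz constant at most $C\lambda^k$, so $\phi\circ g^k$ has $\beta$-H\"older norm at most $C\lambda^{\beta k}$. Hence $s_1$ is $\beta$-H\"older near $\Lambda$, and $s_1\circ g=b_1s_1$. If $u=0$, every term vanishes. If $u\ne0$, some iterate has $1\le|u|\le a$, and so $s_1>0$.

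Lemma \ref{sing} now gives a cocycle satisfying (a), (b), (c) with
$$K(z,1)\le a^2\lambda^\beta=\lambda^{\beta+2/m}.$$
Since $2/m<\e$ and $\nu,\hat\nu$ can be taken arbitrarily close to $\lambda^{-1}$ by decreasing $t$, the required inequalities hold. \qed

\end{document}
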